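# Derived equivalences for blocks with cyclic or Klein four hyperfocal subgroup

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu, Zhang and Zhou constructed a stable equivalence for the hyperfocal subalgebra of a hyperfocal abelian Frobenius block. We construct a relative stable equivalence for the whole block, assuming only that the hyperfocal subgroup is abelian. In the Frobenius case its identity component recovers their theorem. We then remove the obstruction to extending derived equivalences from the hyperfocal subalgebra to the block. This proves the derived equivalence form of Rouquier's conjecture for all blocks with cyclic or Klein four hyperfocal subgroup, with no restriction on the defect group.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p$. Let $\mathcal O=W(k)$ be its ring of Witt vectors, with fraction field $K$. All blocks are defined over $\mathcal O$. The equivalences below extend by base change to $k$ and to every complete discrete valuation ring of characteristic $0$ with residue field $k$.

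Let $b$ be a block of $\mathcal OG$ with defect group $P$, source algebra $A=i\mathcal OGi$, fusion system $\mathcal F$ and hyperfocal subgroup $D$. By Puig [P00, Theorem 1.8], $A$ is $P/D$-graded:
$$A=\bigoplus_{uD\in P/D}A_1u .$$
Here the *hyperfocal subalgebra* $A_1$ is $P$-stable and contains $Di$. If $D=1$, then $b$ is nilpotent. **We assume throughout that $D$ is abelian and nontrivial.**

There is a finite group $L$, determined by $\mathcal F$, with Sylow subgroup $P$, fusion system $\mathcal F$ and $C_L(O_p(L))\le O_p(L)$ (Lemma 2.1). It satisfies
$$H:=O^p(L)=D\rtimes E,\qquad L/H=P/D,$$
where $E$ is a $p'$-group acting faithfully on $D$. We call $b$ *Frobenius* if $E$ acts freely on $D\setminus\{1\}$. These are the hyperfocal abelian Frobenius blocks of [HZZ]. For them $L=H\rtimes R$, where $R=N_P(E)$. If $D$ is cyclic or a Klein four group, then $b$ is Frobenius.

Rouquier's conjecture [Ro, A.2] predicts that $b$ is derived equivalent to its Brauer correspondent $c$ in $N_G(D)$. Its strong form asks for a basic Rickard equivalence.

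### Previous results

The best general results I know are those of Hu, Zhang and Zhou [HZZ, Theorems 1.1–1.3].

1. If $b$ is Frobenius, then $A_1$ and $\mathcal OH$ are stably equivalent of Morita type. This extends a theorem of Puig [P91].
2. If $D$ is cyclic or a Klein four group, then $A_1$ and $\mathcal OH$ are Rickard equivalent.
3. If moreover $P$ is **abelian**, then $b$ is derived equivalent to its Brauer correspondent. For cyclic $D$ this is earlier work of the same authors; see [HZZ, §1].

For nonabelian $P$, the general results on the block itself concern characters. Their numbers were found by Watanabe [W14], Tasaka [T] and Hu–Zhou. For cyclic $D$ there is a perfect isometry when $b$ is principal [HW], and an isotypy, due to Hu–Zhou, when $P/D$ is abelian (see [HZZ, §1]). Derived equivalences were known in special situations, such as principal blocks with $D$ cyclic and central in $P$ [W12].

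### New results

We write $\otimes_Q$ for $\otimes_{\mathcal OQ}$, and $^*$ for the $\mathcal O$-dual.

**Theorem A.** *Let $b$ be any block with nontrivial abelian hyperfocal subgroup. There are a twisted group algebra $B=\mathcal O_\alpha L$, with $\alpha\in H^2(L,k^\times)$, and an indecomposable $\mathcal OGb$-$B$-bimodule $\mathcal M$ with vertex $\Delta P$ and endopermutation source, such that the following hold.*

1. *We have $\mathcal M^*\otimes_{\mathcal OG}\mathcal M\cong B\oplus Y$ and $\mathcal M\otimes_B\mathcal M^*\cong\mathcal OGb\oplus Y'$. Here $Y$ and $Y'$ are summands of sums of bimodules $B\otimes_QB$ and $\mathcal OG\otimes_Q\mathcal OG$ respectively, with $Q\le P$ and $C_E(Q\cap D)\ne1$.*
2. *$M=i\mathcal M$ is a $P/D$-graded $A$-$B$-bimodule.*
3. *If $b$ is Frobenius, then $B=\mathcal OL$, the groups $Q$ in (1) meet $D$ trivially, and $M_1$ induces a stable equivalence of Morita type between $A_1$ and $\mathcal OH$.*

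Part (3) contains the main theorem of [HZZ].

Call two bounded complexes of bimodules *stably isomorphic* if they are isomorphic in the derived category modulo perfect complexes. For lattices over symmetric algebras, this means isomorphic up to projective summands.

**Theorem B.** *Let $b$ be Frobenius. Suppose that $M_1$ is stably isomorphic to a two-sided tilting complex whose restriction to $A_1$ is $P$-stable up to isomorphism. Then $\mathcal OGb$ and $\mathcal OL$ are Rickard equivalent.*

**Theorem C.** *Let $D$ be cyclic or a Klein four group, and let $P$ be arbitrary. Then $\mathcal OGb$, $\mathcal OL$ and $\mathcal ON_G(D)c$ are Rickard equivalent. Moreover:*

1. *If $D$ is cyclic, then $b$ is also Rickard equivalent to its Brauer correspondent in $N_G(P)$.*
2. *If $D$ is a Klein four group, then $\mathcal OGb$ is Morita equivalent to $\mathcal O[\mathfrak A_4\rtimes R]$ or to the principal block of $\mathcal O[\mathfrak A_5\rtimes R]$. Here $C_R(D)$ acts trivially on the alternating groups, and the other elements of $R$ act as the transposition $(12)$.*

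We do not show that these Rickard equivalences are basic, so the strong form of Rouquier's conjecture is not claimed. The proofs use neither the classification of finite simple groups nor the results of [HZZ].

## 2. Preliminaries

All $\mathcal O$-algebras are $\mathcal O$-free of finite rank. We write $U\mid W$ if $U$ is isomorphic to a summand of $W$, and $\Lambda(Q)$ for a Brauer quotient. Standard facts on points and $p$-permutation modules are in [Th] and [Li]. We also use the following results.

**(F1)** [Li, Chapters 6 and 8]. For $Q\le P$, the idempotent $\mathrm{Br}_Q(i)$ lies in a single block $b_Q$ of $kC_G(Q)$. If $Q$ is fully centralized, then $b_Q$ has defect group $C_P(Q)$ and fusion system $C_{\mathcal F}(Q)$. We have $A(P)\cong kZ(P)$, and $A\mid A\otimes_PA$ as $A$-bimodules. The algebra $A$ has a $P\times P$-stable basis whose stabilizers are graphs of morphisms in $\mathcal F$.

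**(F2)** [P88], [KP]; see [Li, §8.12]. A nilpotent block over $k$ with defect group $Q$ is Morita equivalent to $kQ$. Further, let $G_0N$ be a finite group with $G_0$ normal and $N$ a $p$-group. Let $b_0$ be an $N$-stable nilpotent block of $kG_0$ with defect group $N\cap G_0$. If $l$ is a primitive idempotent of $(kG_0b_0)^N$ with $\mathrm{Br}_N(l)\neq0$, then
$$lkG_0l\cong T\otimes k[N\cap G_0]$$
as $N$-algebras, where $T$ is a matrix algebra with an $N$-stable basis.

**(F3)** [LT]. Every indecomposable endo-$p$-permutation module over $k$ lifts to an endo-$p$-permutation lattice over $\mathcal O$.

**(F4)** [Li, Theorem 4.14.10]. Consider a stable equivalence of Morita type between symmetric $\mathcal O$-algebras whose reductions are indecomposable and nonsimple. If it sends simple modules to simple modules, then its bimodule is stably isomorphic to a Morita bimodule.

**(F5)** [Ri91], [Z]. Let $\Lambda$ be a symmetric $\mathcal O$-algebra. A tilting complex $\bar T$ over $k\otimes\Lambda$ lifts, uniquely up to isomorphism, to a tilting complex $T$ over $\Lambda$. The algebra $\mathrm{End}(T)$ is a symmetric $\mathcal O$-algebra lifting $\mathrm{End}(\bar T)$, and $T$ is the restriction of a two-sided tilting complex. Derived equivalent symmetric $\mathcal O$-algebras are Rickard equivalent [Ri96].

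**Lemma 2.1.** *The group $L$ exists and has the properties stated in §1. If $b$ is Frobenius, then $H^2(L,k^\times)=0$.*

*Proof.* The subgroup $D$ is strongly closed and abelian, hence normal in $\mathcal F$. Let $Q$ be essential, so that $D\le Q$. The $p'$-elements of $\mathrm{Aut}_{\mathcal F}(Q)$ act trivially on $Q/D$. Hence the elements acting trivially on $D$ form a normal $p$-subgroup, which lies in $\mathrm{Inn}(Q)$. As $Q$ is centric, $N_{C_P(D)}(Q)\le Q$, and so $C_P(D)\le Q$.

By Alperin's fusion theorem, $C_P(D)$ is normal in $\mathcal F$. It is also centric. The model theorem [AKO, III.5.10] now gives $L$, unique up to isomorphism, with $D\trianglelefteq L$.

By the hyperfocal subgroup theorem, $H\cap P=D$. So $H=D\rtimes E$ for a $p'$-group $E\ne1$, which acts faithfully on $D$ because $O_{p'}(L)=1$. Thus $E$ is isomorphic to the normal $p$-complement of $\mathrm{Aut}_{\mathcal F}(D)$, as in [HZZ].

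If $b$ is Frobenius, then $N_D(E)=1$, and the Frattini argument gives $P=D\rtimes R$ and $L=H\rtimes R$. The Sylow subgroups of $E$ are cyclic or generalized quaternion, so they have trivial Schur multiplier. Hence $H^2(L,k^\times)=0$. ∎

Call a $p$-subgroup $Q$ of $L$ *regular* if $C_E(Q\cap D)=1$, or equivalently $C_H(Q\cap D)=D$. Conjugates and $p$-overgroups of regular subgroups are regular. The group $D$ is regular, and the trivial group is not. If $Q$ is regular, then $C_L(Q)$ is a $p$-group.

The next lemma is known (see the references in [HZZ]). We include a proof over $W(k)$.

**Lemma 2.2.** *The algebra $A_1$ is symmetric, and $k\otimes A_1$ is indecomposable.*

*Proof.* Let $s$ be the restriction to $A$ of the standard form on $\mathcal OG$. Let $s_1$ be the projection onto $A_1$ followed by $s$. This is a symmetric form, so $s_1=s(z\,\cdot)$ with $z\in Z(A)$.

For $1\ne u\in P$, the number $|G|s(ui)$ is the trace of $u$ on the projective $\mathcal OP$-module $\mathcal OGi$, and so it is zero. Hence $s$ and $s_1$ induce the same form on $A(P)=kZ(P)$. The form induced by $s$ is nondegenerate, so $\mathrm{Br}_P(z)=1$ and $z$ is a unit. Thus $s_1$ is a symmetrizing form on $A$, and therefore on $A_1$.

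The group $P$ permutes the blocks of $k\otimes A_1$ transitively, because $(k\otimes A)^P$ is local. Since $A(P)\neq0$, there is only one block. ∎

## 3. Proof of Theorem A

Consider the interior $L$-algebra
$$I=\mathrm{Ind}_P^L(A)=\mathcal OL\otimes_PA\otimes_P\mathcal OL=\mathrm{End}_A(A\otimes_P\mathcal OL)^{\rm op}.$$
It is graded by $P/D=L/H$. The idempotent $j=1\otimes1\otimes1$ satisfies $jIj=A$. Its conjugates ${}^xj$, for $x\in L/P$, are orthogonal with sum $1$. By (F1), $I$ is a direct sum of bimodules $\mathcal OL\otimes_Q\mathcal OL$ with $Q\le P$.

### 3.1. Local structure

For a $k$-algebra $\Lambda$ put $\Lambda^{\rm s}=\Lambda/J(\Lambda)$. Call an $N$-algebra $\Lambda$ over $k$ *admissible* if:

- it is a $p$-permutation $kN$-module;
- $\Lambda^{\rm s}$ is a nonzero matrix algebra;
- the map $\Lambda\to\Lambda^{\rm s}$ splits as a map of $kN$-modules.

Admissibility can be tested on a Sylow $p$-subgroup of $N$. It passes to tensor products, and to corners $a\Lambda a$ for nonzero idempotents $a\in\Lambda^N$.

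Let $\Lambda$ be admissible, and let $Q\le N$ be a $p$-subgroup with $\Lambda(Q)\ne0$. Then
$$\Lambda(Q)^{\rm s}=\Lambda^{\rm s}(Q).\tag{3.1}$$
Indeed, the splitting shows that $\Lambda(Q)\to\Lambda^{\rm s}(Q)$ is onto, with kernel the nilpotent image of $J(\Lambda)^Q$. By Dade's theorem [Th, §28], $\Lambda^{\rm s}(Q)$ is a matrix algebra.

**Lemma 3.1.** *If $Q$ is regular, then $I(Q)$ is Morita equivalent to $kC_L(Q)$ and is an admissible $N_L(Q)$-algebra.*

*Proof.* After conjugation, $Q\le P$ and $N=N_P(Q)$ is a Sylow subgroup of $N_L(Q)$. By (F1), $b_Q$ is nilpotent with defect group $C_P(Q)=C_L(Q)$.

A local point of $Q$ on $I$ corresponds to an indecomposable $\mathcal OG$-$\mathcal OQ$-summand of $\mathcal OGi\otimes_P\mathcal OL$ that is not projective relative to $G\times Q'$ for any $Q'<Q$. By Mackey's formula, it is a summand of $\mathcal OGi\otimes x^{-1}$ for some $x\in L$ with $Q^x\le P$. Choose $g\in G$ inducing the same map on $Q$ as $x$, with $(Q,b_Q)^g\le(P,b_P)$. Then
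$$\mathcal OGi\otimes x^{-1}\cong\mathcal OG\,{}^gi,\qquad \mathrm{Br}_Q({}^gi)\in kC_G(Q)b_Q.$$
So the summand is isomorphic to $\mathcal OGa$, where $a$ is primitive in $(\mathcal OG)^Q$ and $0\ne\mathrm{Br}_Q(a)\in kC_G(Q)b_Q$. As $b_Q$ has one simple module, $a$ is unique up to conjugacy. Therefore $I(Q)$ has one simple module, and its basic algebra is $(a\mathcal OGa)(Q)\cong kC_L(Q)$.

Put $\Lambda=I(Q)$, and choose a primitive idempotent $l\in A(Q)^N\subseteq\Lambda^N$ with $\mathrm{Br}_N(l)\ne0$. By (F2), $l\Lambda l\cong T\otimes kC_P(Q)$. This is an admissible $N$-algebra.

For $N'\le N$ we have $\Lambda(N')=I(QN')$. By the first part, $N'$ has a unique local point on $\Lambda$. This point occurs in $l$, since $\mathrm{Br}_{N'}(l)\neq0$. Every point of $N$ on $\Lambda$ is projective relative to a local pointed group. Hence every indecomposable summand of the $\Lambda\rtimes N$-module $\Lambda$ is a summand of some
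$$\mathrm{Ind}_{N'}^N\mathrm{Res}_{N'}^N(\Lambda l)=\Lambda l\otimes k[N/N'].$$
Taking $\Lambda$-endomorphisms, we see that the $N$-algebra $\Lambda$ is a corner of $l\Lambda l\otimes\mathrm{End}_k(k\Xi)$ for some finite $N$-set $\Xi$. So $\Lambda$ is admissible. ∎

Put $T_Q=I(Q)^{\rm s}$ for regular $Q$. Conjugation by $L$ permutes these algebras. For regular $Q,Q'\le D$, equation (3.1) gives canonical isomorphisms, compatible with conjugation,
$$T_{Q'}(Q)\cong T_{QQ'}.\tag{3.2}$$

### 3.2. Equivariant gluing

The next lemma is an equivariant form of Puig's gluing construction [P91]. A tensor product over chains takes the place of the Möbius function.

**Lemma 3.2.** *There are a central extension $\hat L$ of $L$ by a cyclic $p'$-group and an indecomposable endo-$p$-permutation $\mathcal O\hat L$-lattice $V$ with the following properties. The algebra $S=\mathrm{End}_{\mathcal O}(V)$ has $S(P)\neq0$. For every regular $Q\le D$, there is a $p$-permutation $k[N_L(Q)/Q]$-module $\tilde W_Q$ with*
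$$S(Q)\otimes T_Q\cong\mathrm{End}_k(\tilde W_Q)$$
*as $N_L(Q)$-algebras. If $b$ is Frobenius, we may take $\hat L=L$.*

*Proof.* Consider the chains $\sigma=(1=Q_0<Q_1<\dots<Q_n)$ in $D$ with $Q_1,\dots,Q_n$ regular. Write $T^{(n)}$ for $T$ if $n$ is even and for $T^{\rm op}$ if $n$ is odd. Put
$$\bar S=\bigotimes_{\sigma:\ n\ge1}T_{Q_n}^{(n)}.$$
This is a matrix algebra on which $L$ acts, permuting the factors.

The stabilizer $P_\sigma$ contains $D$. By Lemma 3.1 and (3.1), the factor indexed by $\sigma$ has a $P_\sigma$-stable basis with a fixed element. Transporting these bases along $P$-orbits gives a $P$-stable basis of $\bar S$ with a fixed element.

Let $Q\le D$ be regular. As $D$ is abelian, $Q$ fixes every chain. By (3.2),
$$\bar S(Q)\otimes T_Q\cong\bigotimes_{\sigma:\ n\ge0}T_{QQ_n}^{(n)}.$$
Given $\sigma$, let $m$ be maximal with $Q\not\le Q_m$. Delete $QQ_m$ from $\sigma$ if it occurs there, and insert it otherwise. This is an involution on chains. It commutes with $N_L(Q)$, changes the parity of $n$, and preserves $QQ_n$. Hence
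$$\bar S(Q)\otimes T_Q\cong U\otimes U^{\rm op}\cong\mathrm{End}_k(U),\qquad U=\bigotimes_{\sigma:\ n\text{ even}}T_{QQ_n},$$
as $N_L(Q)$-algebras. By the same argument with bases, $U$ is a $p$-permutation $k[N_L(Q)/Q]$-module.

By the Skolem–Noether theorem, $\bar S=\mathrm{End}_k(\bar V)$ for a module $\bar V$ over a suitable $\hat L$. We can take $\hat L=L$ if $H^2(L,k^\times)=0$. Choose an indecomposable summand of $\bar V$ with vertex $P$, and lift it to $V$ by (F3). Then $S(Q)\otimes T_Q$ is a corner of $\mathrm{End}_k(U)$ by an $N_L(Q)$-fixed idempotent, as required. ∎

We identify $p$-subgroups of $L$ with their unique lifts to $\hat L$. The kernel of $\hat L\to L$ acts on $V$ by a linear character. Let $B=\mathcal O_\alpha L$ be the corresponding direct factor of $\mathcal O\hat L$. Since $C_L(D)$ is a $p$-group, $B$ is a block with defect group $P$. For regular $Q$ we have $B(Q)=kC_L(Q)$.

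Put
$$\tilde M=V^*\otimes(A\otimes_P\mathcal OL),\qquad \tilde I=S\otimes I=\mathrm{End}_A(\tilde M)^{\rm op},$$
with $\hat L$ acting diagonally on the right and $V^*$ placed in the identity degree. Then $\tilde M$ is a graded $A$-$B$-bimodule, and we have a graded algebra map $B\to\tilde I$.

### 3.3. Choosing a summand

**Proposition 3.3.** *There is a primitive idempotent $f\in\tilde I^L$, lying in $\tilde I_1$, such that $C=f\tilde If$ has the following property: the map $B(Q)\to C(Q)$ is an isomorphism for every regular $Q$.*

*Proof. Choice of $f$.* We have $\tilde I(D)^{\rm s}=\mathrm{End}_k(\tilde W_D)$ and $\tilde W_D\cong\mathrm{Ind}_P^L(j\tilde W_D)$. Since $\mathrm{Br}_P(1\otimes j)\ne0$, equation (3.1) shows that the permutation $kP$-module $j\tilde W_D$ has a trivial summand. Hence the $kL$-module $\tilde W_D$ has a trivial summand.

Both maps in
$$\tilde I^L\to\tilde I(D)^L\to\mathrm{End}_k(\tilde W_D)^L$$
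are onto. For the first, use a $P$-stable basis and average over $L/P$. For the second, use admissibility. Lift the projection onto the trivial summand to a primitive idempotent $f\in\tilde I^L$. Then $C(D)^{\rm s}=k$, and hence $C(P)\ne0$.

A graded $A$-$B$-bimodule is induced from its identity component, which is a module over the diagonal subalgebra of $A\otimes B^{\rm op}$ [M, §1.6]. The algebra $A\otimes B^{\rm op}$ is a crossed product over the $p$-group $P/D\times P/D$. By Green's indecomposability theorem for crossed products [Li, §5.12], the graded-indecomposable summands of $\tilde M$ are therefore indecomposable. So after conjugating in $\tilde I^L$ we may assume that $f\in\tilde I_1$.

*The algebras $C(Q)$ are local.* Let $Q$ be regular. Apply Lemma 3.2 to $Q\cap D$, cut by $f$, and use (3.1). This gives
$$C(Q)^{\rm s}=\mathrm{End}_k(W_Q)$$
for a nonzero $p$-permutation $k[N/Q]$-module $W_Q$, where $N=N_L(Q)$. We show that $\dim W_Q=1$ by downward induction on $|Q|$. If $D\le Q$, this follows from $C(D)^{\rm s}=k$.

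Otherwise $Q^+=QN_D(Q)$ is a normal $p$-subgroup of $N$ properly containing $Q$. By induction and (3.1), $\dim W_Q(Q')=1$ for all $p$-subgroups $Q'$ with $Q<Q'\le N$. Hence $W_Q=W'\oplus W''$, where $W'$ is indecomposable with Sylow vertex and $W''$ is projective over $k[N/Q]$. The normal $p$-subgroup $Q^+$ acts trivially on $W'$, so $W'=W'(Q^+)$ has dimension one.

The projection onto $W''$ is a relative trace from $Q$ to $N$. Since $\mathrm{Br}_Q\mathrm{Tr}_Q^L=\mathrm{Tr}_Q^N\mathrm{Br}_Q$, it lies in the image of $\mathrm{Tr}_Q^L(C^Q)$. This is a proper ideal of the local algebra $C^L$, because $C(P)\neq0$. Thus the projection is nilpotent, and $W''=0$.

*Conclusion.* The algebra $C(Q)$ is a local corner of $S(Q)\otimes I(Q)$. By Lemma 3.1 it has dimension $|C_L(Q)|$.

The bimodule structure of $I$, together with a $P$-stable basis of $S$, shows that $C$ is a $p$-permutation $\mathcal O[\hat L\times\hat L]$-module, projective relative to $\Delta P$. So $C(Q)$ is free as a left module over the $p$-group $C_L(Q)$. Hence $kC_L(Q)\to C(Q)$ is injective, and therefore bijective. ∎

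### 3.4. The bimodule

Put $M=\tilde Mf$ and $\mathcal M=\mathcal OGi\otimes_AM$. Then $M$ is graded, which proves part (2) of Theorem A. The module $\mathcal M$ is an indecomposable summand of $\mathrm{Ind}_{\Delta P}^{G\times\hat L}V$. Since $C(P)\ne0$, its vertex is $\Delta P$ and its source is a summand of $\mathrm{Res}_PV$.

*The first isomorphism in (1).* The map $B\to C$ of $p$-permutation bimodules is bijective on Brauer quotients at $\Delta P$, the vertex of the indecomposable bimodule $B$. It is therefore split injective. Write $C=B\oplus Y$. By Proposition 3.3, $Y(\Delta Q)=0$ for regular $Q$. Thus $Y$ is a summand of a sum of bimodules $B\otimes_QB$ with $Q\le P$ not regular. Finally, $\mathcal M^*\otimes_{\mathcal OG}\mathcal M\cong\mathrm{End}_A(M)^{\rm op}=C$.

*The algebras $A$ and $C$ are Morita equivalent.* View $V\otimes\tilde M$ as an $A$-$\mathcal OP$-bimodule, with $P$ acting diagonally. The opposite of its $A$-endomorphism algebra is $S^{\rm op}\otimes\tilde I$. By Lemma 3.1, $P$ has a unique local point on this algebra. Since $\mathcal O\mid V\otimes V^*$ as $\mathcal OP$-modules, this point corresponds to the summand $A$. As $\mathrm{Br}_P(1\otimes f)\ne0$, we get
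$$A\mid V\otimes M\quad\text{as $A$-$\mathcal OP$-bimodules.}\tag{3.3}$$
So $M$ is a progenerator over $A$, and it is a graded Morita bimodule between $A$ and $C$. In particular, $M_1$ is a Morita bimodule between $A_1$ and $C_1$.

*The second isomorphism in (1).* Write $V\otimes V^*=\bigoplus_t\mathcal O[P/Q_t]$. By (F1) and (3.3),
$$A\ \big|\ A\otimes_PA\ \big|\ (V\otimes M)\otimes_P(V\otimes M)^*\cong\bigoplus_tM\otimes_{Q_t}M^*.$$
By Morita equivalence, $C\mid\bigoplus_tC\otimes_{Q_t}C$. So the bimodule $C$ is projective relative to $B\otimes C^{\rm op}$, and the multiplication map $C\otimes_BC\to C$ splits.

Let $Y''$ be its kernel. As a $B$-$C$-bimodule, $Y''\cong Y\otimes_BC$. Consequently
$$Y''\ \big|\ C\otimes_BY''\cong C\otimes_BY\otimes_BC .$$
So $Y''$ is a summand of a sum of bimodules $C\otimes_QC$ with $Q$ not regular. It follows that $\mathcal M\otimes_B\mathcal M^*\cong\mathcal OGb\oplus Y'$, where $Y'$ is a summand of a sum of bimodules $\mathcal M\otimes_Q\mathcal M^*$ for such $Q$.

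As $V$ is an endopermutation $\mathcal OP$-lattice, each of these is a summand of a sum of permutation bimodules
$$\mathcal OG\otimes_P\mathcal OL\otimes_{Q'}\mathcal OL\otimes_P\mathcal OG,\qquad Q'\le Q.$$
Fusion in $L$ is realized in $G$, so their stabilizers are conjugate in $G\times G$ to subgroups of $\Delta Q$. This proves (1).

*Part (3).* Let $b$ be Frobenius. Then $B=\mathcal OL$, and a nonregular $Q$ embeds in $P/D$. So $B\otimes_QB$ is a free $B_1$-bimodule and $C\otimes_QC$ is a free $C_1$-bimodule. Taking identity components of the split graded maps $B\to C$ and $C\otimes_BC\to C$ gives
$$C_1=\mathcal OH\oplus(\text{projective}),\qquad C_1\otimes_{\mathcal OH}C_1\cong C_1\oplus(\text{projective}).\tag{3.4}$$
Thus induction and restriction form a stable equivalence of Morita type between $\mathcal OH$ and $C_1$. Composing with the Morita bimodule $M_1$ proves (3). ∎

## 4. Extending derived equivalences

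From now on $b$ is Frobenius. Then $\mathcal OL=\mathcal OH\rtimes R$ and $C=C_1\rtimes R$ are skew group algebras.

Let $\Lambda,\Lambda'$ be symmetric $\mathcal O$-algebras on which $R$ acts. Let $X$ be a two-sided tilting complex of $\Lambda$-$\Lambda'$-bimodules, replaced by a projective resolution when necessary.

Call $X$ *invariant* if for each $r\in R$ it has a homotopy self-equivalence $\phi_r$ that is $r$-semilinear:
$$\phi_r(axa')={}^ra\,\phi_r(x)\,{}^ra'.$$
Then $\phi_r\phi_{r'}\simeq\zeta(r,r')\phi_{rr'}$ for a $2$-cocycle $\zeta$ with values in $\mathrm{Aut}(X)=Z(\Lambda')^\times$. Its class $o(X)\in H^2(R,Z(\Lambda')^\times)$ does not depend on the $\phi_r$.

Call $X$ *linearizable* if $o(X)=0$, that is, if we can arrange $\zeta=1$. Tensor products and inverses of linearizable complexes are linearizable. The following is a version of Marcus's criterion [M].

**Lemma 4.1.** *If $X$ is linearizable, then $\Lambda\rtimes R$ and $\Lambda'\rtimes R$ are derived equivalent. If in addition $X$ is a shifted Morita bimodule, they are Morita equivalent.*

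*Proof.* The complex $T=(\Lambda\rtimes R)\otimes_\Lambda X$ is perfect and generates the perfect complexes. Moreover,
$$\mathrm{Hom}(T,T[n])=\bigoplus_{r\in R}\mathrm{Hom}_{D^b(\Lambda)}(X,r\otimes X[n]).$$
Since $r\otimes X\cong X$, this vanishes for $n\neq0$. The maps $a\otimes x\mapsto ar\otimes\phi_r^{-1}(x)$, together with the right action of $\Lambda'$, define a graded homomorphism $\Lambda'\rtimes R\to\mathrm{End}(T)^{\rm op}$. It is bijective in the identity degree, hence bijective. So $T$ is a tilting complex with the required endomorphism algebra. In the last case it is a shifted progenerator. ∎

**Proposition 4.2.** *Let $\Lambda$ be a symmetric $\mathcal O$-algebra with an $R$-action, containing $\mathcal OH$ equivariantly as a unitary subalgebra. Suppose that $\Lambda=\mathcal OH\oplus(\text{projective})$ as an $\mathcal OH$-bimodule. Let $X$ be a two-sided tilting complex of $\Lambda$-$\mathcal OH$-bimodules that is stably isomorphic to $\Lambda$ and whose restriction to $\Lambda$ is $R$-stable.*

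1. *If $D$ is not cyclic, then $X$ is linearizable.*
2. *If $D$ is cyclic, then $X\otimes_{\mathcal OH}\Psi$ is linearizable for some two-sided tilting complex $\Psi$ of $\mathcal OH$-bimodules.*

This implies Theorem B. Indeed, the Morita bimodule $M_1$ between $A_1$ and $C_1$ is invariant, via $m\mapsto rmr^{-1}$. By Lemma 2.2 and (3.4), the proposition applies to $\Lambda=C_1$. Lemma 4.1 then shows that $C$, and hence $\mathcal OGb$, is derived equivalent to $\mathcal OL$.

We prove the proposition in five steps.

### Step 1. The complex $X$ is invariant

Let ${}^rX$ be the twist of $X$ by $r$ on both sides. It is isomorphic to $X$ as a complex of left modules, so $X^*\otimes_\Lambda{}^rX$ is a Morita bimodule over $\mathcal OH$. Both $X$ and ${}^rX$ are stably isomorphic to $\Lambda$, so this bimodule is stably isomorphic to $\mathcal OH$. Both bimodules are indecomposable and nonprojective, hence they are isomorphic. Thus ${}^rX\cong X$.

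Fix maps $\phi_r$ and their cocycle $\zeta$.

### Step 2. The centre of $\mathcal OH$

Put $Z=Z(\mathcal OH)$, $\Gamma=(\mathcal OD)^E$ and $\mathcal U=1+|D|\mathcal O$. Write $\hat Q$ for the sum of the elements of a subgroup $Q\le D$. For $\lambda\in\mathrm{Irr}(E)$, let $\epsilon_\lambda\in\mathcal OE$ be its central idempotent and $R_\lambda$ its stabilizer in $R$.

The conjugacy classes of the Frobenius group $H$ outside $D$ are the preimages of the nontrivial classes of $E$. Hence
$$Z=\Gamma+\sum_\lambda\mathcal O\hat D\epsilon_\lambda .$$
Define $R_\lambda$-equivariant ring maps $\pi_\lambda:Z\to\Gamma$ by $z\epsilon_\lambda=\pi_\lambda(z)\epsilon_\lambda$. Let $\omega_\lambda(z)$ be the augmentation of $\pi_\lambda(z)$. This is the central character of $\lambda$.

We have $\pi_\lambda(z)-\pi_1(z)\in\mathcal O\hat D$. So for $z\in Z^\times$, the element $y_\lambda(z)=\omega_\lambda(z)/\omega_1(z)$ lies in $\mathcal U$, and
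$$\pi_\lambda(z)=\pi_1(z)\,\iota(y_\lambda(z)),\qquad\text{where }\ \iota(y)=1+(y-1)\hat D/|D|.\tag{4.1}$$
This gives an isomorphism of $R$-modules
$$(\pi_1,(y_\lambda)):\ Z^\times\xrightarrow{\ \sim\ }\Gamma^\times\times\prod_{\lambda\ne1}\mathcal U,$$
where $R$ permutes the factors $\mathcal U$. By Shapiro's lemma, $o(X)$ is determined by the classes
$$[\pi_1\zeta]\in H^2(R,\Gamma^\times)\quad\text{and}\quad[y_\lambda\zeta]\in H^2(R_\lambda,\mathcal U)\quad(\lambda\neq1).$$

### Step 3. Determinants

We claim that
$$[\pi_\lambda\zeta]=0\quad\text{in }H^2(R_\lambda,(\mathcal OD)^\times)\quad\text{for all }\lambda.\tag{4.2}$$

Let $\mathcal R$ be $\mathcal O$ or $\mathcal OD$. A perfect complex over $\mathcal R$ has a minimal representative by free modules, on which homotopy equivalences are isomorphisms. The alternating product of determinants gives each automorphism a determinant in $\mathcal R^\times$. As $K\otimes\mathcal R$ is a product of fields, this determinant can be computed on homology over $K$. It is therefore homotopy invariant.

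Suppose that the complex has semilinear self-equivalences $\phi_r$, and let $d_r$ be the alternating determinant of their matrices in fixed bases. Then
$$\det(\phi_r\phi_{r'}\phi_{rr'}^{-1})=d_r\cdot{}^rd_{r'}\cdot d_{rr'}^{-1},$$
which is a coboundary. We apply this observation twice.

By hypothesis, in the Grothendieck group of $KD$-$KH$-bimodules,
$$[K\otimes X]=[KH]+[KD\otimes\Pi]\tag{4.3}$$
for a virtual projective right $\mathcal OH$-module $\Pi$. Put $m=\lambda(1)^2$, which is prime to $p$.

First take $X\epsilon_\lambda$, a perfect complex over $\mathcal OD$. The module $\mathcal OH\epsilon_\lambda$ is $\mathcal OD$-free of rank $m$, and $z\in Z^\times$ acts on it as $\pi_\lambda(z)$. On $\mathcal OD\otimes\Pi\epsilon_\lambda$, the determinant of $z$ lies in $\mathcal O^\times$. So $(\pi_\lambda\zeta)^m$ is a coboundary modulo $\mathcal O^\times$. Since $R_\lambda$ is a $p$-group, $[\pi_\lambda\zeta]$ vanishes in $H^2(R_\lambda,(\mathcal OD)^\times/\mathcal O^\times)$.

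Next take $X\otimes^{\mathbf L}_{\mathcal OH}\mathcal OE\epsilon_\lambda$ over $\mathcal O$, where $D$ acts trivially on $\mathcal OE$. Here $\zeta$ acts as the scalar $\omega_\lambda\zeta$. By (4.3), the Euler characteristic is congruent to $m$ modulo $|D|$. Hence $[\omega_\lambda\zeta]=0$ in $H^2(R_\lambda,\mathcal O^\times)$.

The augmentation splits $\mathcal O^\times$ off $(\mathcal OD)^\times$ equivariantly, so (4.2) follows.

The norm $a\mapsto\prod_{x\in E}{}^xa$ is an $R$-map $(\mathcal OD)^\times\to\Gamma^\times$, and it restricts to the $|E|$-th power on $\Gamma^\times$. From (4.2) and (4.1) we therefore obtain
$$[\pi_1\zeta]=0\text{ in }H^2(R,\Gamma^\times),\qquad \iota_*[y_\lambda\zeta]=0\text{ in }H^2(R_\lambda,(\mathcal OD)^\times).\tag{4.4}$$

### Step 4. The integral logarithm

We use the logarithm of Oliver and Taylor (see [O]), which is elementary for abelian groups. This is the reason for working over $W(k)$.

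Let $F$ be the Frobenius automorphism of $\mathcal O$, and put $\Phi(\sum a_uu)=\sum F(a_u)u^p$. This is a ring endomorphism of $\mathcal OD$ with $\Phi(z)\equiv z^p\pmod p$. Hence
$$\mathcal L(z)=\tfrac1p\log\big(z^p/\Phi(z)\big)$$
is an $R$-equivariant homomorphism from $(\mathcal OD)^\times$ to the additive group $\mathcal OD$.

Since $|D|>2$, the map $a\mapsto\exp(|D|a)$ identifies $\mathcal O$ with $\mathcal U$. Let $\xi_\lambda\in H^2(R_\lambda,\mathcal O)$ correspond to $[y_\lambda\zeta]$, and write $|D:D^p|=p^d$. The map $\Phi$ sends the idempotent $\hat D/|D|$ to $\widehat{D^p}/|D^p|$. Therefore
$$\mathcal L\big(\iota(\exp(|D|a))\big)=a\hat D-p^{d-1}F(a)\widehat{D^p}.\tag{4.5}$$
Taking the coefficient of $1\in D$ and using (4.4), we get
$$(1-p^{d-1}F)\,\xi_\lambda=0.$$

If $D$ is not cyclic, then $d\geq2$ and $1-p^{d-1}F$ is an additive automorphism of $\mathcal O$. So every $\xi_\lambda$ vanishes, and $o(X)=0$. This proves part (1).

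Now let $D$ be cyclic. Then $p$ is odd and $E$ is cyclic of order $e\mid p-1$. Since $\mathrm{Aut}(D)$ is abelian, $R$ centralizes $E$. Put $R_0=C_R(D)$, so that $R/R_0$ is cyclic.

View $\xi_\lambda$ in $H^2(R,\mathcal O)=\mathrm{Hom}(R,K/\mathcal O)$. It is fixed by $F$, so it takes values in $\mathbb Q_p/\mathbb Z_p$. Taking the coefficient of a generator of $D$ is an $R_0$-equivariant map, and it sends (4.5) to $a$. So $\xi_\lambda$ vanishes on $R_0$. Thus
$$o(X)=(\xi_\lambda)_{\lambda\ne1}\in\mathcal H^{\,e-1},\qquad \mathcal H=\mathrm{Hom}(R/R_0,\mathbb Q_p/\mathbb Z_p).\tag{4.6}$$
The group $\mathcal H$ is cyclic of order $|R:R_0|$.

### Step 5. Cancelling the obstruction for cyclic $D$

Let $D=\langle u\rangle$, and put $t=\prod_{x\in E}({}^xu-1)\in\Gamma$. Its image generates $J(kD)^e$. So the powers $t^n$, for $0\le n\le(|D|-1)/e$, are linearly independent modulo $p$. Their number is the rank of $\Gamma$, whence $\Gamma=\mathcal O[t]$.

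Fix $\lambda\ne1$ and write $\epsilon=\epsilon_\lambda$. Then $\epsilon\mathcal OH\epsilon=\Gamma\epsilon$. With $t_1=t\otimes1$ and $t_2=1\otimes t$, consider the complex
$$\Psi_\lambda=\Big(\mathcal OH\epsilon\otimes\epsilon\mathcal OH\xrightarrow{\ t_1-t_2\ }\mathcal OH\epsilon\otimes\epsilon\mathcal OH\xrightarrow{\ \rm mult\ }\mathcal OH\Big)$$
in homological degrees $2,1,0$.

For a symmetric $k$-algebra and a projective module with endomorphism ring $k[t]/(t^{n+1})$, $n\ge1$, this construction gives a two-sided tilting complex. This is Grant's periodic twist [G, Introduction and Theorem A], which generalizes a construction of Rouquier and Zimmermann. By Nakayama's lemma, $\Psi_\lambda$ is a two-sided tilting complex over $\mathcal O$.

It is stably isomorphic to $\mathcal OH$, and it has the same class as $\mathcal OH$ in the Grothendieck group. In particular it induces the identity on $Z$.

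We now compute $o(\Psi_\lambda)$. Choose positive integers $s_r$ with ${}^ru=u^{s_r}$. Then
$${}^rt=t\prod_{x\in E}{}^x(1+u+\dots+u^{s_r-1}).$$
The product lies in $\mathcal O[t]$ and has augmentation $s_r^e$. So ${}^rt=h_r(t)$ for a polynomial $h_r$ over $\mathcal O$ with $h_r(0)=0$ and $h_r'(0)=s_r^e$. Define the polynomial
$$q_r(x_1,x_2)=\frac{h_r(x_1)-h_r(x_2)}{x_1-x_2}.$$
As $q_r(0,0)=s_r^e$, the element $q_r(t_1,t_2)$ is a unit of the local ring $\Gamma\otimes\Gamma$. The maps
$$q_r(t_1,t_2)\cdot(r\otimes r),\qquad r\otimes r,\qquad r$$
in degrees $2,1,0$ form an $r$-semilinear automorphism $\psi_r$ of $\Psi_\lambda$. Let $\zeta'$ be the cocycle of the $\psi_r$.

To find $\omega_\mu\zeta'$, tensor on the right with the one-dimensional $KH$-module $K_\mu$. For $\mu\ne\lambda$ we get $K_\mu$ in degree $0$, and $\psi_r$ acts trivially. For $\mu=\lambda$ we get
$$KD\epsilon\xrightarrow{\ t\ }KD\epsilon\longrightarrow K_\lambda .$$
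The element $t$ vanishes at the trivial character of $D$ and at no other. So the only homology is $K\hat D\epsilon$ in degree $2$, where $\psi_r$ acts as $q_r(0,0)=s_r^e$. Hence
$$y_\mu\zeta'=1\quad(\mu\ne\lambda),\qquad y_\lambda\zeta'(r,r')=(s_rs_{r'}/s_{rr'})^e .$$

By (4.6), applied to $\Lambda=\mathcal OH$ and $\Psi_\lambda$, the class $[y_\lambda\zeta']$ lies in $\mathcal H$. Suppose that $(y_\lambda\zeta')^n$ is the coboundary of a map $w:R\to\mathcal U$. Then $r\mapsto s_r^{en}/w(r)$ is a homomorphism $R\to\mathcal O^\times$. It is trivial, because $W(k)$ has no nontrivial $p$-th root of unity for odd $p$. So $s_r^{en}\equiv1\pmod{|D|}$ for all $r$, and $|R:R_0|$ divides $n$. Thus $[y_\lambda\zeta']$ generates $\mathcal H$.

It follows that the classes $o(\Psi_\lambda)$, for $\lambda\ne1$, generate $\mathcal H^{e-1}$. Since $\Psi_\lambda$ induces the identity on $Z$, the maps $\phi_r\otimes\psi_r$ show that
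$$o(X\otimes_{\mathcal OH}\Psi_\lambda)=o(X)+o(\Psi_\lambda).$$
By (4.6), a suitable tensor product $\Psi$ of complexes $\Psi_\lambda$ satisfies $o(X\otimes_{\mathcal OH}\Psi)=0$. This proves Proposition 4.2 and Theorem B. ∎

**Remark.** If $D$ is cyclic and not central in $P$, then $\Psi_\lambda$ is invariant but not linearizable. So invariance of a Rickard complex, the property established in [HZZ, §6.2], does not by itself make the complex extend.

## 5. Proof of Theorem C

The block $c$ has defect group $P$ and fusion system $N_{\mathcal F}(D)=\mathcal F$. So $b$ and $c$ have the same group $L$. If $D$ is cyclic, then $R$ centralizes $E$, so $P\trianglelefteq L$. In that case the Brauer correspondent in $N_G(P)$ also has fusion system $\mathcal F$.

It therefore suffices to show, for every $b$ as in the theorem, that $C=C_1\rtimes R$ is derived equivalent to $\mathcal OL$, and to prove (2). Put $\bar C_1=k\otimes C_1$. By Lemma 2.2 and (3.4), this is an indecomposable symmetric algebra, and restriction is a stable equivalence of Morita type from $\bar C_1$ to $kH$.

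### 5.1. Cyclic hyperfocal subgroup

The algebra $kH$ is a symmetric Nakayama algebra. By Gabriel and Riedtmann [GR], $\bar C_1$ is a Brauer tree algebra with $e=|E|$ edges and multiplicity $(|D|-1)/e$. As $e<p$, the $p$-group $R$ fixes all its simple modules.

Rickard [Ri89, §4] constructs a tilting complex $\bar T$ over $\bar C_1$ with $\mathrm{End}(\bar T)^{\rm op}\cong kH$. Each summand of $\bar T$ consists of the projective modules along a path from the exceptional vertex. Its differentials are nonzero elements of one-dimensional Hom spaces. So each summand is determined by its terms, and $\bar T$ is $R$-stable.

By (F5), $\bar T$ lifts to an $R$-stable tilting complex. This is the restriction of a two-sided tilting complex $X'$ of $C_1$-$\Lambda'$-bimodules, where $\Lambda'$ is symmetric and $k\otimes\Lambda'\cong kH$.

Restricting $X'^*$ to $\mathcal OH$ on the right gives a stable equivalence of Morita type between $\mathcal OH$ and $\Lambda'$. The stable Auslander–Reiten quiver of $kH$ has two boundary orbits: the simple modules, and their first syzygies. A stable self-equivalence permutes these two orbits. So by (F4), the restriction of $X'^*$ is stably isomorphic to $N[n]$ for a Morita bimodule $N$ and an integer $n$.

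Then $X=X'\otimes_{\Lambda'}N[n]$ is stably isomorphic to $C_1$. Both $\Lambda'$ and $\mathcal OH$ are basic, so $N\cong\Lambda'$ as a left module. Hence the restriction of $X$ to $C_1$ is $R$-stable. Proposition 4.2(2) and Lemma 4.1 complete this case.

### 5.2. Klein four hyperfocal subgroup

Here $H=\mathfrak A_4$. As $R$ normalizes $E$, we may assume that it acts as described in Theorem C(2). We first determine the images of the simple modules, following Linckelmann's method for Klein four defect groups [Li, Chapter 12]; compare [HZZ, §6.1].

Let $\mathcal S$ be the set of indecomposable nonprojective $kH$-modules corresponding to the simple $\bar C_1$-modules. It has the following properties.

- It is $R$-stable.
- There is no nonzero stable map between distinct members.
- Every indecomposable nonprojective module has a nonzero stable map to some member.
- Some member is nonperiodic. Otherwise all minimal projective resolutions over $\bar C_1$, and hence over $kH$, would have terms of bounded dimension.

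The nonperiodic indecomposable nonprojective $k\mathfrak A_4$-modules are the Heller translates of the three simple modules. After applying a power of $\Omega$ to $\mathcal S$, we may assume that it contains a simple module $S_0$. Let $S_1,S_2$ be the other two.

Any other member of $\mathcal S$ has Loewy length at most two and has no $S_0$ in its top or socle. So it is $S_1$, $S_2$, or one of the two uniserial modules $U_{12},U_{21}$ with composition factors $S_1,S_2$. The second and third properties now force
$$\mathcal S=\{S_0,S_1,S_2\}\qquad\text{or}\qquad\mathcal S=\{S_0,U_{12},U_{21}\}.$$

In the first case put $\Lambda'=X'=\Theta=\mathcal OH$. In the second case define them as follows.

- Let $\Lambda'$ be the principal block of $\mathcal O\mathfrak A_5$, with the $R$-action in the theorem. The Sylow $2$-subgroups of $\mathfrak A_5$ intersect trivially, so $\Lambda'$ satisfies the analogue of (3.4). Its simple modules restrict to the second set above, with $S_0$ trivial.
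- Let $\Theta$ be the Morita bimodule over $\mathcal OH$ given by tensoring with the linear character lifting $S_0$. As $S_0$ is the only nonperiodic member of $\mathcal S$, this character is $R$-invariant. So $\Theta$ is linearizable.
- Let $X'$ be Rickard's two-sided tilting complex of $\Lambda'$-$\mathcal OH$-bimodules [Ri96, §3]. It has two terms: $\Lambda'$, and the part of its projective cover belonging to the two simple modules of dimension two.

The restriction of $X'$ to $\Lambda'$ is a two-term tilting complex with $R$-stable terms. Such a complex is determined by its terms. Indeed, over $k$ the vanishing of $\mathrm{Hom}(T,T[1])$ makes the orbit of the differential open in an affine space, and lifts to $\mathcal O$ are unique by (F5). So this restriction is $R$-stable, and $X'$ is linearizable by Proposition 4.2(1).

In both cases, (F4) shows that $C_1\otimes_{\mathcal OH}\Theta\otimes_{\mathcal OH}\Lambda'$ is stably isomorphic to $N[n]$, for a Morita $C_1$-$\Lambda'$-bimodule $N$ and an integer $n$. The stable class of $N$ is $R$-stable, and $N$ is indecomposable and nonprojective. So $N$ is invariant. Therefore
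$$X=N[n]\otimes_{\Lambda'}X'\otimes_{\mathcal OH}\Theta^{-1}$$
is stably isomorphic to $C_1$ and has $R$-stable restriction to $C_1$. By Proposition 4.2(1), $X$ is linearizable. Hence so is $N[n]\cong X\otimes_{\mathcal OH}\Theta\otimes_{\mathcal OH}X'^*$.

By Lemma 4.1, $C$ is derived equivalent to $\mathcal OL$ and Morita equivalent to $\Lambda'\rtimes R$. The latter algebra is $\mathcal O[\mathfrak A_4\rtimes R]$ or the principal block of $\mathcal O[\mathfrak A_5\rtimes R]$. ∎
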